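# Linear seeds and the distributivity of sequential forcings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ZFC a forcing is distributive exactly when it adds no new sequences of ground model elements. Karagila and Schilhan showed that this equivalence can fail in ZF and that it holds in Gitik's model, which is built from large cardinals. They left open whether it is consistent with the failure of the Axiom of Choice without such assumptions.

We prove that it is. We introduce *linear seeds*, a linearly graded form of Blass's small violations of choice, and show in ZF that a linear seed yields the equivalence for every index set. The Feferman–Levy model has a linear seed. For every infinite cardinal $\kappa$, so does a cardinal-preserving symmetric extension satisfying $\mathsf{DC}_\kappa$ and choice for all well-orderable families, in which the reals cannot be well-ordered. For $\kappa=\omega$ the equivalence persists in all generic extensions of this model, and every forcing over it which adds no countable sequences preserves Dependent Choice.

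**Contents**

1. Introduction
2. Preliminary notions of forcing without choice
3. Linear seeds
4. Distributivity via linear seeds
5. Dependent Choice via linear seeds
6. Conclusions
7. Future work

## 1. Introduction

Distributivity is the standard tool for showing that a forcing adds no new sequences of ground model elements, see [7]. In ZFC the two properties are equivalent. The usual proof chooses a maximal antichain inside each of the given dense open sets, so it depends on the Axiom of Choice.

The situation in ZF was studied by Karagila and Schilhan [8], who call the second property *sequentiality*. They proved that, even under $\mathsf{DC}_{<\kappa}$, a sequential forcing can destroy countable choice and hence fail to be distributive. They also proved that a distributive forcing can destroy Dependent Choice, a possibility raised in [4].

In the other direction, they showed in [8, Cor. 3.8] that the two properties coincide for every index set in Gitik's model [3]. That model is built from large cardinals and fails countable choice. The equivalence holds in it because every forcing which adds no countable sequences is trivial. In the introduction of [8] they leave open whether the equivalence can hold together with the failure of choice without large cardinal assumptions.

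We answer this question affirmatively. Our tool is a refinement of the principle of small violations of choice [1], which says that every set is covered by the product of an ordinal and one fixed set, the *seed*. We ask that the seed be graded by a linear order with small initial segments.

Given a sequential forcing and a family of dense open sets, we record for each dense set the cut of the linear order at which the generic filter begins to meet it. This family of cuts lies in the ground model. If the cuts are bounded, a single well-ordering selects the conditions we need. If they are unbounded, the forcing adds no functions from the seed to the ground model, and no selection is needed.

It follows that the equivalence holds in the Feferman–Levy model, so that together with the failure of choice it is equiconsistent with ZF. We also obtain it in models of $\mathsf{AC}_{\mathrm{WO}}+\mathsf{DC}_\kappa+\neg\mathsf{AC}$, for any prescribed $\kappa$. These models have nontrivial sequential forcings for every index set.

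Finally, we show that countable choice implies Dependent Choice when the initial segments of the seed are countable. This gives a model of $\mathsf{AC}_{\mathrm{WO}}+\neg\mathsf{AC}$ in which neither of the phenomena discovered in [8] occurs.

Some ingredients of our models are classical. Small violations of choice in symmetric extensions go back to Blass [1], and we use the word "seed" as in [10]. Models of $\mathsf{AC}_{\mathrm{WO}}+\neg\mathsf{AC}$ go back to Jensen, see [6, Ch. 8]. Bounded supports on a dense order occur among the permutation models of [5]. Deriving choice principles by moving supports into a fixed larger support is a known method, studied systematically in [9, 11].

## 2. Preliminary notions of forcing without choice

We work in ZF unless otherwise stated. The letter $\kappa$ denotes an infinite well-ordered cardinal, and finite sets count as countable. We write $Y\le^*X$ if some subset of $X$ can be mapped onto $Y$.

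**Definition 2.1.** The principle $\mathsf{AC}_X$ says that every $X$-indexed family of nonempty sets has a choice function, and $\mathsf{AC}_{\mathrm{WO}}$ says that $\mathsf{AC}_\lambda$ holds for every ordinal $\lambda$.

The principle $\mathsf{DC}_\kappa$ says that, whenever $\Phi$ assigns a nonempty subset of $Y$ to each element of $Y^{<\kappa}$, there is $f\colon\kappa\to Y$ with $f(\alpha)\in\Phi(f{\restriction}\alpha)$ for all $\alpha<\kappa$. We write $\mathsf{DC}$ for $\mathsf{DC}_\omega$.

A *forcing* is a separative preorder with a greatest element. Separativity means that if $q\not\le p$, then some extension of $q$ is incompatible with $p$. Assertions about a generic extension $V[H]$ abbreviate the corresponding forced statements.

**Definition 2.2.** Let $X$ be a set. A forcing $\mathbb P$ is

- ***$X$-distributive*** if every $X$-indexed family of dense open subsets of $\mathbb P$ has dense intersection;
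- ***$X$-sequential*** if, in every $\mathbb P$-generic extension, each function from $X$ into a set of $V$ belongs to $V$.

These properties are called ${\le}|X|$-distributive and ${\le}|X|$-sequential in [8]. The first implies the second, since the conditions deciding a given value of a function form a dense open set.

**Definition 2.3.** The principle $\mathsf{SD}$ says that, for every set $X$, every $X$-sequential forcing is $X$-distributive.

*Remark 2.4.* Separativity is needed for this equivalence already in ZFC, as the reverse order of $\omega$ shows. Every preorder has a canonical separative modification with the same generic extensions.

**Lemma 2.5.** *Let $\mathbb P$ be $X$-sequential and let $Y\le^*X$ in $V$. Then every partial function in $V[H]$ from $Y$ into a set of $V$ belongs to $V$.*

*Proof.* Compose the function with a partial surjection $X\rightharpoonup Y$ from $V$, and give the composite a fixed new value where it is undefined. The resulting function on $X$ belongs to $V$, and the original function can be recovered from it. ∎

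We shall use the following two results.

**Theorem 2.6** ([8, Thms. 4.1 and 5.1]).

1. *If $\mathsf{AC}_X$ holds, then every $X$-distributive forcing preserves it.*
2. *For every $\kappa$, it is consistent with $\mathsf{ZF}+\mathsf{DC}_\kappa$ that some $\omega$-sequential forcing destroys $\mathsf{AC}_\omega$.*

We end with our notation for symmetric extensions, referring to [7, Ch. 15] for details. In a model $W$ of ZFC, take a forcing $\mathbb Q$, a group $\mathcal G$ acting on it by automorphisms, and a normal filter $\mathcal F$ of subgroups of $\mathcal G$. Write $\mathsf{HS}$ for the class of hereditarily symmetric names, and $\mathsf{HS}_\theta$ for the set of those of name-rank less than $\theta$. Both are closed under $\mathcal G$.

If $G$ is $W$-generic, then $N=\{\dot y^G:\dot y\in\mathsf{HS}\}$ is a model of ZF with $W\subseteq N\subseteq W[G]$. Its forcing relation satisfies
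$$p\Vdash^{\mathsf{HS}}\varphi(\dot y)\iff \pi p\Vdash^{\mathsf{HS}}\varphi(\pi\dot y),$$
and $(\pi\dot y)^G=\dot y^{\pi^{-1}G}$. A superscript $\bullet$ denotes the canonical name for a set, pair or sequence of names.

*Remark 2.7.* Let $E\in W$ be a subset of $\mathsf{HS}$ whose members are all fixed by one subgroup $\mathcal K\in\mathcal F$. Then the evaluation map
$$\mathrm{ev}_E\colon E\to N,\qquad \dot y\mapsto\dot y^G,$$
belongs to $N$, because its canonical name is fixed by $\mathcal K$.

## 3. Linear seeds

**Definition 3.1.** A set $S$ is a ***seed*** if for every set $Y$ there is an ordinal $\eta$ with $Y\le^*S\times\eta$.

The existence of a seed is the principle of small violations of choice [1].

**Definition 3.2.** A ***linear seed of width $\kappa$*** is a surjection $h\colon S\to C$ onto a linearly ordered set such that:

- **(L1)** $S$ is a seed;
- **(L2)** for every $c\in C$, the set $S_c=\{s\in S:h(s)\le c\}$ injects into $\kappa$;
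- **(L3)** for every $c\in C$, the set $\{d\in C:d\le c\}$ is the union of an $\omega$-sequence of subsets, each well-ordered by the order of $C$;
- **(L4)** every set of proper initial segments of $C$ whose union is $C$ can be mapped onto $\kappa$.

**Lemma 3.3.** *If some $h\colon S\to C$ satisfies* (L1) *and* (L2), *then $\omega\le^*Y$ for every infinite set $Y$.*

*Proof.* Take a partial surjection $e\colon S\times\eta\rightharpoonup Y$. The sets $Y_c=e[S_c\times\eta]$ are well-orderable and form a chain with union $Y$. If one of them is infinite, it maps onto $\omega$.

Otherwise, send $y$ to the least size of a set $Y_c$ containing it. A chain has at most one member of each finite size, so this map has finite fibres. Its range is therefore an infinite subset of $\omega$. ∎

For countable width the definition simplifies.

**Proposition 3.4.** *The following are equivalent:*

1. *there is a linear seed of width $\omega$;*
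2. *some seed is the union of a $\subseteq$-chain of countable sets.*

*Proof.* $(1\Rightarrow2)$ Take the sets $S_c$.

$(2\Rightarrow1)$ Put $s\preceq t$ if every member of the chain containing $t$ also contains $s$. This is a total preorder on the seed $S$. Let $h\colon S\to C$ be the quotient map onto the associated linear order.

The set $S_{h(t)}$ is included in any member of the chain containing $t$, which gives (L2). Its image under $h$ is countable, which gives (L3). A set of initial segments as in (L4) is nonempty and has no largest member. It is thus infinite, and Lemma 3.3 applies. ∎

**Corollary 3.5.** *If $V$ has a linear seed of width $\omega$, then so does every generic extension of $V$.*

*Proof.* A seed $S$ of $V$ remains a seed of $V[H]$. Indeed, given $\dot Y^H$, cover the set of names appearing in $\dot Y$ by a partial function on $S\times\eta$ in $V$, and evaluate these names by $H$. Thus condition 2 of Proposition 3.4 is preserved. ∎

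### 3.1. Seeds of symmetric extensions

Both of our examples use the following form of Blass's construction of a seed.

**Lemma 3.6.** *Let $N$ be a symmetric extension of $W$. Suppose that $W$ contains a base $\langle\mathcal G_a:a\in A\rangle$ of $\mathcal F$ and a family $\langle\dot s_a:a\in A\rangle$ of names in $\mathsf{HS}$ such that*
$$(\pi\dot s_a)^G=(\rho\dot s_a)^G\ \Longrightarrow\ (\pi\dot y)^G=(\rho\dot y)^G \tag{1}$$
*whenever $\pi,\rho\in\mathcal G$ and $\dot y\in\mathsf{HS}$ is fixed by $\mathcal G_a$. Then*
$$S=\{(\pi\dot s_a)^G:\pi\in\mathcal G,\ a\in A\}$$
*is a seed of $N$.*

*Proof.* The canonical name of $S$ is fixed by $\mathcal G$, so $S\in N$. Let $\dot Y\in\mathsf{HS}$. In $W$, enumerate the names appearing in $\dot Y$ as $\langle\dot y_\xi:\xi<\eta\rangle$, and choose $a_\xi$ such that $\mathcal G_{a_\xi}$ fixes $\dot y_\xi$. The name
$$\bigl\{\langle\langle\pi\dot s_{a_\xi},\check\xi\rangle^\bullet,\pi\dot y_\xi\rangle^\bullet:\pi\in\mathcal G,\ \xi<\eta\bigr\}^\bullet$$
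is fixed by $\mathcal G$ and is hereditarily symmetric. By (1) its value is a partial function on $S\times\eta$, and its range includes $\dot Y^G$. ∎

### 3.2. The Feferman–Levy model

We recall the model of [2], following [6, Thm. 10.6]. Let $W$ be the constructible universe. The conditions are the finite partial functions $p$ on $\omega\times\omega$ with $p(n,i)<\omega_n$. The group $\mathcal G=\mathrm{Sym}(\omega)^\omega$ acts by $(\pi p)(n,\pi_n(i))=p(n,i)$. The filter is generated by the normal subgroups
$$\mathcal G_n=\{\pi:\pi_k=\mathrm{id}\text{ for all }k<n\}.$$
The $n$th column of the generic filter is a surjection $f_n\colon\omega\to\omega_n^W$, which belongs to the symmetric extension. In this extension the reals are a countable union of countable sets, so $\mathsf{AC}_\omega$ fails.

**Proposition 3.7.** *The Feferman–Levy model has a linear seed of width $\omega$.*

*Proof.* Put $\dot s_n=\langle\dot f_k:k<n\rangle^\bullet$, so that $(\pi\dot s_n)^G=\langle f_k\circ\pi_k:k<n\rangle$.

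To check (1), suppose that $f_k\circ\pi_k=f_k\circ\rho_k$ for $k<n$ and that $\mathcal G_n$ fixes $\dot y$. After multiplying $\pi$ and $\rho$ on the right by elements of $\mathcal G_n$, we may assume that $\pi_k=\rho_k=\mathrm{id}$ for $k\ge n$. Then $\pi^{-1}G$ and $\rho^{-1}G$ have the same columns, so they are equal. Hence $(\pi\dot y)^G=(\rho\dot y)^G$.

Let $S$ be the seed given by Lemma 3.6. Its members of length at most $n$ form the range of $\mathrm{ev}_E$, where $E=\{\pi\dot s_k:\pi\in\mathcal G,\ k\le n\}$. These names are fixed by $\mathcal G_n$, and $|E|\le\aleph_1$ in $W$. Since $\omega_1^W$ is countable in the model, Remark 2.7 shows that this range is countable there. Now apply Proposition 3.4. ∎

### 3.3. Cohen reals along a self-similar order

Let $W$ be any model of ZFC and let $\kappa$ be an infinite cardinal of $W$. We first construct a linear order in $W$. All the arithmetic in its definition is ordinal arithmetic.

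Put $\Lambda=\kappa^\omega=\sup_n\kappa^n$. This ordinal is closed under addition. The map $\xi\mapsto\kappa\cdot\xi$ sends $\Lambda$ into itself, is strictly increasing and preserves addition. Let $L$ be the direct limit obtained by iterating this map. Explicitly, $L$ is the quotient of $\omega\times\Lambda$ by the identifications
$$(n,\xi)\sim(n+1,\kappa\cdot\xi).$$

Write $L_n$ for the image of $\{n\}\times\Lambda$, and identify $L_0$ with $\Lambda$. Order and addition are computed in any $L_n$ containing the arguments. Thus $L$ has cardinality $\kappa$, has least element $0$, and is the union of the well-ordered subsets $L_n$. By left subtraction of ordinals, for each $a\in L$ the map $x\mapsto a+x$ is an order isomorphism from $L$ onto $\{b:b\ge a\}$.

The rule $\delta(n,\xi)=(n+1,\xi)$ defines an order automorphism of $L$, with inverse $(n,\xi)\mapsto(n,\kappa\cdot\xi)$. For $x,y\in L$ with $y>0$ we have
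$$\delta^k(x)<y\quad\text{for some }k<\omega. \tag{2}$$
To see this, write $x=(n,\xi)$ and $y=(n,\zeta)$, and take $k$ with $\xi<\kappa^k\le\kappa^k\cdot\zeta$.

For $a\in L$, let $\pi_a$ be the order automorphism of $L$ which is the identity on $[0,a]$ and satisfies
$$\pi_a(a+x)=a+\delta(x).$$
Let $\mathcal G$ be the group generated by the $\pi_a$, so that $|\mathcal G|\le\kappa$. Let $\mathcal G_a$ be the pointwise stabilizer of $[0,a]$ in $\mathcal G$. Since $\pi\mathcal G_a\pi^{-1}=\mathcal G_{\pi a}$, these subgroups form a base of a normal filter.

Let $\mathbb C$ be the forcing of finite partial functions $L\times\omega\rightharpoonup2$, with the action $(\pi p)(\pi x,n)=p(x,n)$. It adds pairwise distinct Cohen reals $c_x$ for $x\in L$, and $\pi\dot c_x=\dot c_{\pi x}$. We call $x$ a *coordinate* of $p$ if some pair $(x,n)$ is in the domain of $p$.

**Definition 3.8.** We denote the resulting symmetric extension by $N(\kappa)$. For $a\in L$, we denote by $N_a$ the class of values of names in $\mathsf{HS}$ fixed by $\mathcal G_a$.

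The classes $N_a$ increase with $a$, contain $W$, and have union $N(\kappa)$. Since $\mathbb C$ is ccc, the models $W$, $N(\kappa)$ and $W[G]$ have the same well-ordered cardinals and cofinalities.

**Lemma 3.9.** *Let $p\in\mathbb C$ and let $b,b'>a$ in $L$. There is $\pi\in\mathcal G_a$ such that $\pi b'<b$ and $\pi p$ is compatible with $p$.*

*Proof.* Increase $b'$ so that it bounds the coordinates of $p$. Decrease $b$, keeping $b>a$, so that $p$ has no coordinate in $(a,b)$. By (2), some power $\pi$ of $\pi_a$ satisfies $\pi b'<b$. The conditions $p$ and $\pi p$ agree on the coordinates in $[0,a]$, and all other coordinates of $\pi p$ lie in $(a,b)$. ∎

**Lemma 3.10.** *Let $a<b$ in $L$.*

1. *Every set definable in $N(\kappa)$ from parameters in $N_a$ belongs to $N_a$.*
2. *Every nonempty set in $N_a$ has an element in $N_b$.*

*Proof.* (1) Let $y$ be the unique set satisfying $\varphi(y,\vec x)$, where the parameters have names $\dot{\vec x}$ fixed by $\mathcal G_a$. For sufficiently large $\theta$, the set $y$ is the value of the name
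$$\bigl\{(p,\dot z):\dot z\in\mathsf{HS}_\theta,\ p\Vdash^{\mathsf{HS}}\exists v\,(\varphi(v,\dot{\vec x})\wedge\dot z\in v)\bigr\},$$
which is fixed by $\mathcal G_a$.

(2) Let $\dot Y\in\mathsf{HS}$ be fixed by $\mathcal G_a$. Any condition not forcing $\dot Y=\varnothing$ has an extension $p$ forcing $\dot y\in\dot Y$ for some $\dot y\in\mathsf{HS}$. Take $b'>a$ such that $\mathcal G_{b'}$ fixes $\dot y$, and take $\pi$ as in Lemma 3.9. Then $p\cup\pi p$ forces $\pi\dot y\in\dot Y$, and $\pi\dot y$ is fixed by $\mathcal G_{\pi b'}\supseteq\mathcal G_b$. The claim follows by genericity. ∎

**Proposition 3.11.** *The model $N(\kappa)$ satisfies $\mathsf{AC}_{\mathrm{WO}}$ and $\mathsf{DC}_\kappa$. The set of reals $C=\{c_x:x\in L\}$ belongs to it and cannot be well-ordered in it.*

*Proof.* Let $\langle Y_\alpha:\alpha<\lambda\rangle\in N_a$ be a family of nonempty sets. By Lemma 3.10, each $Y_\alpha$ has an element in $N_{a+1}$. Let $E$ be the set of names in $\mathsf{HS}_\theta$ fixed by $\mathcal G_{a+1}$. For large $\theta$, the range of $\mathrm{ev}_E$ meets every $Y_\alpha$. This range is well-orderable in $N(\kappa)$ by Remark 2.7, so the family has a choice function.

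For $\mathsf{DC}_\kappa$, let $Y,\Phi\in N_a$ be as in Definition 2.1. For $\alpha\le\kappa$ put $a_\alpha=a+\alpha$. For $\alpha<\kappa$ let $E_\alpha$ be the set of names in $\mathsf{HS}_\theta$ fixed by $\mathcal G_{a_{\alpha+1}}$. Take $\theta$ so large that, for every $\alpha<\kappa$, each element of $Y\cap N_{a_{\alpha+1}}$ has a name in $E_\alpha$.

Fix in $W$ a well-ordering of $E=\bigcup_{\alpha<\kappa}E_\alpha$. All these names are fixed by $\mathcal G_{a_\kappa}$, so $\mathrm{ev}_E\in N(\kappa)$. Working in $N(\kappa)$, define recursively
$$f(\alpha)=\mathrm{ev}_E(\dot y),\quad\text{where }\dot y\in E_\alpha\text{ is least with }\mathrm{ev}_E(\dot y)\in\Phi(f{\restriction}\alpha).$$

Suppose that $f{\restriction}\alpha$ has been defined. It is definable from $\Phi$, parameters in $W$, and the evaluation map on $\bigcup_{\beta<\alpha}E_\beta$. All of these lie in $N_{a_\alpha}$. By Lemma 3.10, the set $\Phi(f{\restriction}\alpha)$ belongs to $N_{a_\alpha}$ and has an element in $N_{a_{\alpha+1}}$. Hence $f(\alpha)$ is defined, and the recursion continues for $\kappa$ steps.

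Lastly, the canonical name $\dot C$ is fixed by $\mathcal G$. Suppose that a condition forces $\dot g$ to be a surjection from an ordinal onto $\dot C$, where $\mathcal G_a$ fixes $\dot g$. Take $x>a$ and an extension $p$ forcing $\dot g(\check\alpha)=\dot c_x$ for some $\alpha$. Lemma 3.9 gives $\pi\in\mathcal G_a$ with $\pi x<x$ and $\pi p$ compatible with $p$. Then $p\cup\pi p$ forces $\dot c_x=\dot c_{\pi x}$, which is impossible. ∎

**Theorem 3.12.** *The model $N(\kappa)$ has a linear seed of width $\kappa$.*

*Proof.* Order $C$ by putting $c_x\le c_y$ if $x\le y$. The canonical name of this order is fixed by $\mathcal G$. Put $\dot s_a=\langle\dot c_x:x\le a\rangle^\bullet$, so that
$$(\pi\dot s_a)^G=\langle c_{\pi x}:x\le a\rangle.$$
Let $S$ be the set of all these sequences, and let $h\colon S\to C$ send a sequence to its last entry. This map is a surjection in $N(\kappa)$.

(L1) If $(\pi\dot s_a)^G=(\rho\dot s_a)^G$, then $\pi$ and $\rho$ agree on $[0,a]$, because the Cohen reals are distinct. So $\rho^{-1}\pi\in\mathcal G_a$, condition (1) holds, and Lemma 3.6 applies.

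(L2) The set $S_{c_x}$ is the range of $\mathrm{ev}_E$ for $E=\{\pi\dot s_a:\pi a\le x\}$. These names are fixed by $\mathcal G_x$, and $|E|\le\kappa$ in $W$. By Remark 2.7, $S_{c_x}$ injects into $\kappa$ in $N(\kappa)$.

(L3) The function $\dot s_x^G$ is an order isomorphism from $[0,x]$ onto $\{d\in C:d\le c_x\}$. Take the images of the sets $L_n\cap[0,x]$.

(L4) Work in $N(\kappa)$. Every well-orderable subset of $C$ is bounded. Otherwise $C$ would be a well-ordered union of well-orderable sets, and $\mathsf{AC}_{\mathrm{WO}}$ would well-order it.

Let $\mathcal J$ be a set of proper initial segments with union $C$. Every well-orderable subset of $C$, being bounded, is included in a member of $\mathcal J$. By $\mathsf{DC}_\kappa$ we can therefore choose pairs $(J_\alpha,d_\alpha)\in\mathcal J\times C$ for $\alpha<\kappa$ such that
$$\{d_\beta:\beta<\alpha\}\subseteq J_\alpha\qquad\text{and}\qquad d_\alpha\notin J_\alpha.$$
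The $J_\alpha$ are distinct, so $\mathcal J$ maps onto $\kappa$. ∎

## 4. Distributivity via linear seeds

To prove distributivity we need not select one condition from each dense set. It suffices to find, inside the generic filter, a ground model set which meets them all.

**Lemma 4.1.** *Let $\langle D_x:x\in X\rangle$ be a family of dense open subsets of $\mathbb P$. Suppose that every generic filter $H$ has a subset $Q\in V$ meeting each $D_x$. Then $\bigcap_xD_x$ is dense.*

*Proof.* Below any given condition there is a condition $q$ forcing $\check Q\subseteq\dot H$ for some particular $Q\in V$ that meets each $D_x$. By separativity, $q\le p$ for every $p\in Q$. As each $D_x$ is open, $q$ belongs to all of them. ∎

In the next two lemmas, $h\colon S\to C$ is a linear seed of width $\kappa$ in $V$, the set $X$ is infinite, and $H$ is generic for an $X$-sequential forcing $\mathbb P$.

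**Lemma 4.2.** *Every $X$-indexed family of proper initial segments of $C$ in $V[H]$ belongs to $V$.*

*Proof.* By $X$-sequentiality it suffices to treat a single proper initial segment $I$. Take $c\notin I$. By (L3), write $\{d:d\le c\}=\bigcup_nC_n$ in $V$, with each $C_n$ well-ordered.

Since $C_n$ is isomorphic to an ordinal, $I\cap C_n$ is either $C_n$ or the set of predecessors of a point in $C_n$. Hence it belongs to $V$. By Lemma 3.3 we have $\omega\le^*X$, so Lemma 2.5 puts the sequence $\langle I\cap C_n:n<\omega\rangle$ in $V$. Its union is $I$. ∎

**Lemma 4.3.** *Suppose that $V$ contains a family $\langle I_x:x\in X\rangle$ of proper initial segments with union $C$. Then every partial function $g\colon S\rightharpoonup\mathbb P$ in $V[H]$ belongs to $V$.*

*Proof.* By (L4) we have $\kappa\le^*X$. For each $x$, the set $h^{-1}[I_x]$ is included in $S_c$ for any $c\notin I_x$. Thus $h^{-1}[I_x]\le^*X$ by (L2), and Lemma 2.5 gives $g{\restriction}h^{-1}[I_x]\in V$.

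By $X$-sequentiality, the family $\langle g{\restriction}h^{-1}[I_x]:x\in X\rangle$ belongs to $V$. Its union is $g$. ∎

These lemmas combine to give our main theorem.

**Theorem 4.4.** *Assume that there is a linear seed, of any width. For every set $X$ and every forcing $\mathbb P$, the following are equivalent:*

1. *$\mathbb P$ is $X$-distributive;*
2. *$\mathbb P$ is $X$-sequential.*

*Proof.* $(1\Rightarrow2)$ This was observed after Definition 2.2.

$(2\Rightarrow1)$ We may assume that $X$ is infinite. Fix in $V$ a linear seed $h\colon S\to C$, a partial surjection $e\colon S\times\eta\rightharpoonup\mathbb P$, and a family $\langle D_x:x\in X\rangle$ of dense open sets. Let $H$ be generic. We find a set $Q$ as in Lemma 4.1.

In $V[H]$, define for each $x\in X$ a partial function $g_x\colon S\rightharpoonup\mathbb P$ by
$$g_x(s)=e(s,\xi),\quad\text{where }\xi\text{ is least with }e(s,\xi)\in H\cap D_x.$$
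Its domain is nonempty by genericity. Therefore
$$I_x=\{c\in C:S_c\cap\operatorname{dom}g_x=\varnothing\}$$
is a proper initial segment of $C$. By Lemma 4.2, the family $\langle I_x:x\in X\rangle$ belongs to $V$.

Suppose first that some $c\in C$ lies outside every $I_x$. Fix a well-ordering of $S_c$, and let $s_x$ be the least element of $S_c\cap\operatorname{dom}g_x$. The function $x\mapsto g_x(s_x)$ belongs to $V$ by $X$-sequentiality. Take $Q$ to be its range.

Otherwise $\bigcup_xI_x=C$. By Lemma 4.3 each $g_x$ belongs to $V$, and by $X$-sequentiality so does the family $\langle g_x:x\in X\rangle$. Take $Q=\bigcup_x\operatorname{ran}g_x$.

In both cases $Q\in V$, $Q\subseteq H$, and $Q$ meets every $D_x$. ∎

The question of [8] is answered by applying the theorem to our first example.

**Corollary 4.5.** *The principle $\mathsf{SD}$ holds in the Feferman–Levy model and in all its generic extensions. In particular, $\mathsf{ZF}+\mathsf{SD}+\neg\mathsf{AC}$ is equiconsistent with $\mathsf{ZF}$.*

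*Proof.* Combine Proposition 3.7, Corollary 3.5 and Theorem 4.4. ∎

The second example shows that $\mathsf{SD}$ does not imply choice even in the presence of strong fragments of it.

**Theorem 4.6.** *Let $W$ be a model of* ZFC *and let $\kappa$ be an infinite cardinal of $W$. There is a symmetric extension of $W$, preserving cardinals and cofinalities, which satisfies*
$$\mathsf{ZF}+\mathsf{SD}+\mathsf{AC}_{\mathrm{WO}}+\mathsf{DC}_\kappa+\text{“the reals cannot be well-ordered”}.$$

*Proof.* Take $N(\kappa)$ and apply Proposition 3.11, Theorem 3.12 and Theorem 4.4. ∎

*Remark 4.7.* Some bound on the length of dependent choices is necessary, because $\forall\kappa\,\mathsf{DC}_\kappa$ implies $\mathsf{AC}$, see [6, Ch. 8]. Also, the two parts of Theorem 2.6 give a model of $\mathsf{DC}_\kappa+\neg\mathsf{SD}$. Hence $\mathsf{SD}$ is independent of $\mathsf{ZF}+\mathsf{DC}_\kappa+\neg\mathsf{AC}$.

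*Remark 4.8.* For every $X\in N(\kappa)$ there are nontrivial $X$-sequential forcings in $N(\kappa)$. Let $\nu$ be an infinite cardinal with $|X|\le\nu$ in $W[G]$, and consider the atomless forcing $(2^{<\nu^+})^W$. Since $\mathbb C$ is ccc, Easton's lemma [7, Lem. 15.19] shows that this forcing adds no $\nu$-sequences of ordinals over $W[G]$. It is therefore $X$-distributive in $W[G]$, and hence in $N(\kappa)$.

## 5. Dependent Choice via linear seeds

We turn to the second phenomenon found in [8], the destruction of $\mathsf{DC}$ by a distributive forcing. By Theorem 2.6(1), such a forcing produces a model of $\mathsf{AC}_\omega+\neg\mathsf{DC}$. A linear seed of countable width excludes this.

**Theorem 5.1.** *Assume that there is a linear seed of width $\omega$. Then $\mathsf{AC}_\omega$ and $\mathsf{DC}$ are equivalent.*

*Proof.* The implication from $\mathsf{DC}$ to $\mathsf{AC}_\omega$ holds in ZF. Assume $\mathsf{AC}_\omega$ and suppose that $\mathsf{DC}$ fails. Then there is a relation $R$ on a nonempty set $Y$ such that every point has an $R$-successor, but there is no infinite sequence $y_0\mathrel Ry_1\mathrel R\cdots$.

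Fix a linear seed $h\colon S\to C$ of width $\omega$ and a partial surjection $e\colon S\times\eta\rightharpoonup Y$. If $C$ had a countable cofinal subset, then $S$ would be countable by $\mathsf{AC}_\omega$. The set $Y$ would then be well-orderable, giving an infinite $R$-sequence. Hence
$$\text{every countable subset of }C\text{ is bounded.} \tag{3}$$

For $s\in S$ define a partial function $F_s\colon Y\rightharpoonup Y$ by $F_s(y)=e(s,\xi)$, where $\xi$ is least with $y\mathrel Re(s,\xi)$. Every point of $Y$ is in the domain of some $F_s$. For $I\subseteq C$ put
$$y\mathrel{R_I}z\iff z=F_s(y)\text{ for some }s\in h^{-1}[I],$$
and write $R_c$ when $I=\{d:d\le c\}$.

The converse of each $R_c$ is well-founded. Otherwise there would be a nonempty set in which every point has an $R_c$-successor, and a well-ordering of $S_c$ would produce an infinite $R$-sequence. So we can define the ordinals
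$$r_c(y)=\sup\{r_c(z)+1:y\mathrel{R_c}z\},\qquad r(y)=\sup_{c\in C}r_c(y).$$
For fixed $y$, the rank $r_c(y)$ is nondecreasing in $c$.

Take $y$ for which $\mu=r(y)$ is least, and take $s$ such that $z=F_s(y)$ is defined. For $c\ge h(s)$ we have $r_c(z)<r_c(y)\le\mu$. Thus $r_c(z)<\mu$ for all $c$, while $r(z)\ge\mu$ by minimality. It follows that
$$J_\alpha=\{c\in C:r_c(z)\le\alpha\},\qquad\alpha<\mu,$$
is a nondecreasing sequence of proper initial segments with union $C$.

Let $Z_\alpha$ be the set of points reachable from $y$ by finite $R_{J_\alpha}$-paths, including $y$ itself. It is countable, because $h^{-1}[J_\alpha]$ is countable. By $\mathsf{AC}_\omega$, choose for each $u\in Z_\alpha$ an element $s_u\in S$ with $u\in\operatorname{dom}F_{s_u}$. By (3), the points $h(s_u)$ all lie in one $J_\beta$.

Hence there is a least $\beta$ with $\alpha\le\beta<\mu$ such that every point of $Z_\alpha$ has an $R_{J_\beta}$-successor. Call it $\beta(\alpha)$. This ordinal does not depend on the choice of the $s_u$, and all such successors belong to $Z_{\beta(\alpha)}$.

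Put $\alpha_0=0$ and $\alpha_{n+1}=\beta(\alpha_n)$. By $\mathsf{AC}_\omega$ choose points $d_n\notin J_{\alpha_n}$, and by (3) take $c$ above all of them. Then every point of the nonempty set $\bigcup_nZ_{\alpha_n}$ has an $R_c$-successor in that set. This contradicts well-foundedness. ∎

**Corollary 5.2.** *Assume $\mathsf{DC}$ and the existence of a linear seed of width $\omega$. Then every $\omega$-sequential forcing preserves $\mathsf{DC}$.*

*Proof.* Such a forcing is $\omega$-distributive by Theorem 4.4, so it preserves $\mathsf{AC}_\omega$ by Theorem 2.6(1). By Corollary 3.5, Theorem 5.1 applies in the extension. ∎

**Theorem 5.3.** *Let $W$ be a model of* ZFC *and let $c$ be a Cohen real over $W$. There is a model $N$ of $\mathsf{ZF}+\mathsf{AC}_{\mathrm{WO}}+\mathsf{DC}+\neg\mathsf{AC}$, with $W\subseteq N\subseteq W[c]$, such that:*

1. *$\mathsf{SD}$ holds in $N$ and in every generic extension of $N$;*
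2. *every $\omega$-sequential forcing over $N$ preserves $\mathsf{DC}$.*

*Proof.* Take $N=N(\omega)$. In this case $L$ is countable, so $\mathbb C$ is Cohen forcing. Apply Proposition 3.11 and Theorem 3.12, followed by Corollary 3.5, Theorem 4.4 and Corollary 5.2. ∎

## 6. Conclusions

The equivalence of sequentiality and distributivity is strictly weaker than the Axiom of Choice, and no large cardinals are needed to separate them. The table compares the earlier model of $\mathsf{SD}+\neg\mathsf{AC}$ with those treated here.

| Model | Assumption | Choice in the model | Reason for $\mathsf{SD}$ |
|---|---|---|---|
| Gitik's model [3, 8] | large cardinals | $\mathsf{AC}_\omega$ fails | $\omega$-sequential forcings are trivial |
| Feferman–Levy model | $\mathrm{Con}(\mathsf{ZF})$ | $\mathsf{AC}_\omega$ fails | linear seed of width $\omega$ |
| $N(\kappa)$ | $\mathrm{Con}(\mathsf{ZF})$ | $\mathsf{AC}_{\mathrm{WO}}+\mathsf{DC}_\kappa$ holds | linear seed of width $\kappa$ |

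## 7. Future work

Linear seeds give a sufficient condition for $\mathsf{SD}$, and we do not claim that it is necessary. It would be interesting to characterize $\mathsf{SD}$ among the models which have a seed. We also leave open whether the two additional conclusions of Theorem 5.3 are compatible with $\mathsf{AC}_{\mathrm{WO}}+\mathsf{DC}_\kappa+\neg\mathsf{AC}$ for uncountable $\kappa$.
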